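\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sph}{\mathbb S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\ir}{\mathrm i}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
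\DeclareMathOperator{\ind}{index}

\title[Minimal surfaces of every genus in $\HH^2\times\RR$]{Minimal surfaces of every genus with prescribed horizontal ends in $\HH^2\times\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the asymptotic Plateau problem in $\HH^2\times\RR$ for horizontal curves, with the genus prescribed as well. Take two disjoint, piecewise $\mathcal C^1$ horizontal curves with nowhere parallel tangents, whose vertical distance is less than $\pi$ and has $n$ local minima. We prove that the signed number of connected, properly embedded minimal surfaces of genus $g$ which they bound is $\binom{n+g-1}{g+1}$. So if $n\ge2$, one and the same pair of curves bounds a surface of every genus. We also solve the problem for any number of generic continuous curves: they bound a connected embedded minimal surface if and only if consecutive curves are somewhere less than $\pi$ apart, and they then bound one of every genus.
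\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of properly embedded minimal surfaces in $\HH^2\times\RR$ whose genus and horizontal ends are both prescribed. The model examples are the entire minimal graphs, with one end, and the vertical catenoids, whose two ends are asymptotic to horizontal circles less than $\pi$ apart.

We work in the disk model, with coordinate $z=re^{\ir\theta}$ and hyperbolic metric $g_0$, and write $t$ for the height. A {\bf horizontal curve} is the graph of a continuous function on $\sph^1=\del_\infty\HH^2$. We say that $\Gamma=(\gamma^1<\dots<\gamma^N)$ {\bf bounds} $\Sigma$ if $\Sigma$ is a connected, properly embedded minimal surface which, outside a compact set, consists of $N$ vertical graphs extending continuously to $\sph^1$ with values $\gamma^j$. An embedded annular end asymptotic to a horizontal curve is automatically such a graph \cite[Proposition 3.2]{FMMR}. The question is which $\Gamma$ bound a surface of a given genus.

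This belongs to the asymptotic Plateau problem in $\HH^2\times\RR$, for which we refer to \cite{ST,KM,Co}. The case $N=1$ was settled by Nelli and Rosenberg \cite{NR}: every horizontal curve bounds exactly one surface, an entire graph. The study of pairs $\gamma^-<\gamma^+$ was begun by Ferrer, Mart\'in, Mazzeo and Rodr\'iguez \cite{FMMR}. They showed that nothing is bounded if the {\bf gap}
\[
\delta=\gamma^+-\gamma^-
\]
exceeds $\pi$ everywhere, and that no annulus is bounded if the curves tilt away from each other. Using degree theory they found annuli for symmetric pairs, and Alexandrov-embedded annuli for any smooth pair once one of the curves has been translated and tilted. They single out the properness of the boundary map as the key open point. Surfaces of positive genus were constructed by Morabito \cite{Mo}, by Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR} and by Coskunuzer \cite{Co}, but there the asymptotic boundary is special, or is produced together with the surface.

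We find that the problem has a simple answer, in all genera at once, when the curves have corners. Call a pair {\bf skew} if $\gamma^\pm$ are piecewise $\mathcal C^1$, $0<\delta<\pi$, and no one-sided derivative of $\delta$ vanishes. For piecewise linear curves, the last condition says that no edge is parallel to an edge directly below it.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a skew pair whose gap has at least two local minima. Then for every $g\ge0$, $\Gamma$ bounds a properly embedded minimal surface of genus $g$.
\end{theorem}

No symmetry or smallness is assumed, and the curves are not modified. For example, the circle $\gamma^-=0$ and the zigzag $\gamma^+=1+\operatorname{dist}(\theta,\pi\mathbb Z)$ bound surfaces of every genus. Two round circles, by contrast, bound only catenoids \cite{NST}.

The theorem comes from an exact count. Divide $\sph^1$ into finitely many closed arcs, and let $\fB$ be the Banach space of pairs of continuous functions which are $\mathcal C^1$ on each arc. Let $\fC\subset\fB$ be the set of skew pairs for which $\delta'$ has a prescribed sign on each arc. It is open and convex, and we assume it is nonempty. The number $n$ of local minima of $\delta$ is constant on $\fC$. Let $\fM_g$ be the space of surfaces of genus $g$ bounded by elements of $\fC$, and let
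\[
\Pi:\fM_g\longrightarrow\fC
\]
be the boundary map.

\begin{theorem}\label{thm:degree}
For every $g\ge0$, $\fM_g$ is a Banach manifold and $\Pi$ is a proper Fredholm map of index $0$. For every regular value $\Gamma$,
\[
\sum_{\Sigma\in\Pi^{-1}(\Gamma)}(-1)^{\ind(\Sigma)}=\binom{n+g-1}{g+1}.
\]
In particular, a generic $\Gamma\in\fC$ bounds, for each $g$, finitely many and at least $\binom{n+g-1}{g+1}$ surfaces of genus $g$.
\end{theorem}

This differs sharply from the Plateau problem in a mean convex ball, where the degree for connected surfaces vanishes unless they are disks \cite{W2,HW}; see also the discussion in \cite{HMW}. For mirror symmetric pairs we obtain a necessary and sufficient condition.

\begin{corollary}\label{cor:mirror}
A skew pair $(-\gamma,\gamma)$ bounds a surface if and only if $\gamma$ has at least two local minima, and it then bounds one of every genus.
\end{corollary}

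Our last result concerns continuous curves, the class considered by Nelli and Rosenberg. It says that for generic curves, the height $\pi$ is the only obstruction, whatever the genus and the number of ends.

\begin{theorem}\label{thm:generic}
Let $N\ge2$, and give the space of $N$-tuples of horizontal curves the uniform topology. For each $g\ge0$ there is an open dense subset of this space on which $\Gamma$ bounds a surface of genus $g$ if and only if
\begin{equation}\label{eq:pi}
\min_{\sph^1}\,(\gamma^{j+1}-\gamma^j)<\pi,\qquad j=1,\dots,N-1.
\end{equation}
Hence a generic $\Gamma$ bounds surfaces of every genus if \eqref{eq:pi} holds, and bounds no surface otherwise.
\end{theorem}

\begin{remark}
The gap of a smooth pair has critical points, so smooth pairs are not skew. Theorem \ref{thm:generic} applies to a uniformly dense set of them, but we prove no degree formula for smooth pairs. We also do not decide existence for every skew pair with $n=1$, where the degree is zero.
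\end{remark}

We use the degree theory of White \cite{W1,W2}, as is done in \cite{FMMR}. There are three main steps. First, an identity for the vertical flux, combined with the Gauss--Bonnet formula, bounds $\int|A|^2$ in any genus when $\delta<\pi$. As a result, compactness can be lost only through catenoidal necks moving to infinity. Second, we show that this does not happen for skew pairs. Roughly, a neck at Euclidean distance $y$ from a corner feels a force of order $y\log(1/y)$ from that corner, and only $O(y)$ from the distant parts of the surface. Third, we deform $\Gamma$ toward two round circles, where every solution consists of $g+1$ distant catenoids, and count the balanced positions of these. The gluing is in the spirit of \cite{MMR}. Encoding a configuration by a polynomial goes back to Stieltjes, and was used for minimal surfaces by Traizet and Weber \cite{TW}. The binomial coefficient is the one in the Heine--Stieltjes theorem \cite[\S6.8]{Sz}.

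Catenoids and graphical ends are treated in \S\S\ref{sec:cat} and \ref{sec:ends}. The flux identities and the a priori estimate are in \S\ref{sec:flux}, and nonexistence is in \S\ref{sec:non}. We construct the manifold $\fM_g$ in \S\ref{sec:manifold} and prove properness in \S\ref{sec:compact}. The gluing occupies \S\ref{sec:necks}, and the theorems are proved in \S\ref{sec:plateau}.

\section{Vertical catenoids}\label{sec:cat}

We write $d_p$ for the distance to $p\in\HH^2$ and $B_R(p)$ for the disk of radius $R$. The origin is $o$, and $\rho=d_o$. The function $\lambda=(1-|z|^2)/2$ is comparable to $e^{-\rho}$. Norms, derivatives and integrals refer to the hyperbolic or the induced metric, unless they are called Euclidean. The harmonic extension of a function $\gamma$ on $\sph^1$ is $\cP\gamma$, and
\[
G(z,p)=\log\coth\frac{d_p(z)}2=\log\Big|\frac{1-z\bar p}{z-p}\Big|,\qquad
\cG\sigma=\frac1{2\pi}\int G(\cdot,p)\,\sigma(p)\,dp .
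\]
Thus $-\Delta\cG\sigma=\sigma$. Killing fields of $\HH^2$ are also regarded as horizontal fields on $\HH^2\times\RR$.

\subsection{Geometric properties}
If $0<t^+-t^-<\pi$ and $p\in\HH^2$, there is a catenoid with axis $\{p\}\times\RR$ bounded by the circles at heights $t^\pm$ \cite{NR}. It is the union of the graphs of $t^\pm\mp\xi(d_p)$, where
\begin{equation}\label{eq:xi}
\xi(s)=\int_s^\infty\frac{a\,ds'}{\sqrt{\sinh^2s'-a^2}},\qquad \xi(d_p)=aG(\cdot,p)+O(e^{-3d_p}).
\end{equation}
The constant $a>0$ is determined by $t^+-t^-$, and the expansion may be differentiated. Nelli, Sa Earp and Toubiana \cite[Theorem 2.1]{NST} proved that a connected complete minimal surface with two ends, each a vertical graph asymptotic to a horizontal circle, is a catenoid.

\subsection{The Jacobi operator and the center of a neck}
The second variation form $Q$ of a catenoid has index one \cite[\S3.3]{BS}, with a rotationally invariant negative eigenfunction $\phi_0$. Its $L^2$ nullspace is two-dimensional, and consists of the normal components of the horizontal Killing fields \cite[Proposition 2.2]{FMMR}. Its essential spectrum is positive; see \eqref{eq:pos}.

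Fix a bump function $\beta(t)\ge0$ supported very near $(t^++t^-)/2$. A surface $\Sigma$ which is $\mathcal C^1$ close to the catenoid near its waist encloses, at those heights, a bounded region $\Omega$. Regard $\HH^2$ as the hyperboloid in $\RR^{2,1}$, with position vector $\mathbf x$. The {\bf center} $\bc(\Sigma)\in\HH^2$ of the neck is the point proportional to $\int_\Omega\beta(t)\,\mathbf x$.

The center depends smoothly on $\Sigma$ and commutes with isometries of $\HH^2$. Its differential $d\bc$ is given by integration against functions supported near the waist. On the catenoid we have $\bc=p$ and $d\bc(\phi_0)=0$, and by equivariance $d\bc$ is injective on the nullspace. Therefore
\begin{equation}\label{eq:coercive}
Q(\phi)\ge c\,\|\phi\|_{H^1}^2\qquad\text{if } d\bc(\phi)=0\text{ and }\phi\perp\phi_0 .
\end{equation}

\section{Asymptotics of horizontal ends}\label{sec:ends}

With $W=\sqrt{1+|\nabla u|^2}$, the graph of $u$ is minimal when $\cQ u:=\Div(\nabla u/W)=0$, that is,
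\begin{equation}\label{eq:mse}
\Delta u=W^{-2}\,\nabla^2u(\nabla u,\nabla u).
\end{equation}
By the interior gradient estimate \cite{Sp} and Schauder theory, all derivatives of a bounded solution at a point are bounded by a constant times its oscillation on the unit disk about that point.

For continuous $\gamma$, let $v_\gamma$ be the entire solution with boundary values $\gamma$ \cite[Theorem 4]{NR}. We write $v^\pm=v_{\gamma^\pm}$. The maximum principle gives $\sup|v_\gamma-v_{\tilde\gamma}|\le\sup|\gamma-\tilde\gamma|$. It also gives $v^-\le t\le v^+$ on any surface bounded by $(\gamma^-,\gamma^+)$.

\begin{lemma}\label{lem:decay}
There is $\kappa_0>0$ with the following property. Let $u$ solve \eqref{eq:mse} outside $\bigcup_{i=1}^lB_R(p_i)$, with $|\nabla u|\le\kappa_0$ and with Lipschitz boundary values $\gamma$ on $\sph^1$. Suppose that $|u|\le K$ and $\Lip(\gamma)\le K$. Put
\[
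p_0=o,\qquad d_i=d_{p_i},\qquad \omega=\sum_{i=0}^le^{-3d_i/4}.
\]
Then at distance at least $1$ from the disks,
\[
|\nabla^j(u-\cP\gamma)|+|\nabla^{j+1}u|\le C(j,K,R,l)\,\omega,\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
Since $\cP\gamma$ is H\"older continuous with exponent $3/4$ on the closed disk, $|\nabla^j\cP\gamma|\le Ce^{-3\rho/4}$ for $j\ge1$. The function $f=(\cosh d_p)^{-3/4}$ satisfies $\Delta f\le-\frac3{16}f$ and $|\nabla^2f|\le Cf$. So for small $\kappa_0$ it is a strict supersolution of $\mathcal L=\Delta-W^{-2}\nabla^2(\nabla u,\nabla u)$, with $\mathcal Lf\le-cf$. As $|\mathcal L(u-\cP\gamma)|\le Ce^{-3\rho/4}$, a multiple of $\sum_i(\cosh d_i)^{-3/4}$ is a barrier for $\pm(u-\cP\gamma)$. The bounds on the derivatives follow from the interior estimates.
\end{proof}

The gradient of any end $u$ tends to zero at infinity, by continuity and the interior estimates. So the lemma applies if the boundary values are Lipschitz, and gives $\Delta u=O(\lambda^{9/4})$. The Euclidean Laplacian $\lambda^{-2}\Delta u$ is then bounded. Hence
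\begin{equation}\label{eq:end}
\nabla^ju=O(e^{-3\rho/4})\ \ (j\ge1),\qquad u-\cP\gamma\in\mathcal C^{1,1/2}\ \text{up to }\sph^1 .
\end{equation}
In particular, for the two ends $u^\pm$ of a surface,
\begin{equation}\label{eq:sign}
\del_r(u^+-v^+)\ge0\ge\del_r(u^--v^-)\qquad\text{on }\sph^1 .
\end{equation}

\section{Fluxes}\label{sec:flux}

\subsection{Horizontal fluxes}
Define
\[
T(u)=W^{-1}du\otimes du-(W-1)g_0,\qquad T_0(u)=du\otimes du-\tfrac12|\nabla u|^2g_0 .
\]
Then $T-T_0=O(|\nabla u|^4)$, and for a Killing field $Z$,
\begin{equation}\label{eq:div}
\Div(T(u)Z)=(Zu)\,\cQ u,\qquad \Div(T_0(u)Z)=(Zu)\,\Delta u .
\end{equation}
Let $B$ be a disk with outer normal $\bn$. The flux of $Z$ across the graph of $u$ over $\del B$ is $-\int_{\del B}T(u)(Z,\bn)$. Given two graphs $u^\pm$ near $\del B$, we define the {\bf force}
\begin{equation}\label{eq:force}
F(Z)=\sum_\pm\int_{\del B}T(u^\pm)(Z,\bn).
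\end{equation}
If the two curves over $\del B$ bound a compact surface with mean curvature vector $\vec H$, the first variation formula gives $F(Z)=-\int\langle\vec H,Z\rangle$. In particular $F=0$ if that surface is minimal.

\subsection{The vertical flux and the total curvature}

\begin{proposition}\label{prop:apriori}
Let $\Sigma$ have genus $g$ and be bounded by a Lipschitz pair $\Gamma$ with $0<\delta\le h<\pi$. Then
\[
\sup_p\,\operatorname{area}\big(\Sigma\cap(B_1(p)\times\RR)\big)+\int_\Sigma\big(|A|^2+|\nabla t|^2\big)\le C,
\]
where $C$ depends only on $g$, $h$ and the Lipschitz norm of $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Area.} Let $d=d_p$ and
\[
X=\frac{\cosh t\,\sinh d}{\cosh^2d}\,\nabla d+\frac{\sinh t}{\cosh d}\,\del_t .
\]
In the radial, angular and vertical directions, the symmetric part of $\nabla X$ is diagonal, with entries
\[
\cosh t\,\Big(\frac2{\cosh^3d}-\frac1{\cosh d}\Big),\qquad\frac{\cosh t}{\cosh d},\qquad\frac{\cosh t}{\cosh d}.
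\]
Hence $\Div_\Sigma X\ge2/\cosh^3d$. On $\Sigma$ we have $|X|\le Ce^{-d}$, and the length of $\Sigma\cap\{d=s\}$ is asymptotic to $4\pi\sinh s$. The divergence theorem gives $\int_\Sigma\cosh^{-3}d\le C$, which is the area bound.

\emph{Curvature.} Let $E=\int_\Sigma|\nabla t|^2$, which is finite by \eqref{eq:end}. Let $\Sigma_s=\Sigma\cap\{\rho\le s\}$, with outer conormal $\eta$. Below, $o(1)$ refers to $s\to\infty$ and is justified by \eqref{eq:end}.

The Gauss curvature of $\Sigma$ is $-1+|\nabla t|^2-\frac12|A|^2$, and $\chi(\Sigma)=-2g$. By Gauss--Bonnet,
\[
\operatorname{area}(\Sigma_s)-E+\frac12\int_{\Sigma_s}|A|^2=4\pi\cosh s+4\pi g+o(1).
\]
The function $b=2\log\cosh(\rho/2)$ is convex on $\HH^2$ and has Laplacian $1$, so $\Delta_\Sigma b\le1$. Thus
\[
\operatorname{area}(\Sigma_s)\ge\int_{\del\Sigma_s}\del_\eta b=4\pi(\cosh s-1)+o(1).
\]
It follows that
\begin{equation}\label{eq:GB}
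\frac12\int_\Sigma|A|^2\le E+4\pi(g+1).
\end{equation}

\emph{Vertical flux.} Recall that $t$ is harmonic on $\Sigma$, and let $\Phi=\int\del_\eta t$ be the flux out of the top end. Since $\Sigma$ is embedded, we can choose the unit normal $\nu$ to point up on the top end and down on the bottom end. The function $\vartheta=\arcsin\langle\nu,\del_t\rangle$ tends to $\pm\pi/2$ on the two ends. It is locally Lipschitz with $|\nabla\vartheta|\le|A|/\sqrt2$, because $\nabla\langle\nu,\del_t\rangle=-A(\nabla t)$ and $|\nabla t|=\cos\vartheta$. Integrating by parts and using \eqref{eq:GB},
\begin{equation}\label{eq:piflux}
\pi\Phi=\int_\Sigma\langle\nabla t,\nabla\vartheta\rangle\le\frac12E+\frac14\int_\Sigma|A|^2\le E+2\pi(g+1).
\end{equation}

\emph{Energy.} Put $\bar v=\frac12\cP(\gamma^++\gamma^-)$ and $f=h-\delta\ge0$. The function $t-\bar v$ tends to $\pm\delta/2$ on the ends. Integrating by parts and using \eqref{eq:sign},
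\begin{align*}
\int_\Sigma\langle\nabla t,\nabla(t-\bar v)\rangle
&=h\Phi-\frac12\lim_{r\to1}\int f\,\del_r(u^+-u^-)\,d\theta\\
&\le h\Phi-\frac12\lim_{r\to1}\int f\,\del_r(v^+-v^-)\,d\theta .
\end{align*}
For $v=v_\gamma$ we have $\lim\int f\,\del_rv\,d\theta=\int\langle\nabla\cP f,\nabla v\rangle/W$. We also have $\int|\nabla v|^2/W=\int\langle\nabla\cP\gamma,\nabla v\rangle/W$, whence $\|\nabla v/W\|_{L^2}\le\|\nabla\cP\gamma\|_{L^2}$. So the last limit in the display is bounded. By the area bound, $\int_\Sigma|\nabla\bar v|^2\le C\int_\Sigma e^{-3\rho/2}\le C$. Together with \eqref{eq:piflux}, this gives
\[
E-C\sqrt E\le h\Phi+C\le\frac h\pi\,E+C .
\]
Since $h<\pi$, this bounds $E$, and then \eqref{eq:GB} bounds $\int|A|^2$.
\end{proof}

\section{Nonexistence}\label{sec:non}

Two obstructions will be needed. The first is \cite[Theorem 5.1]{FMMR}, applied to two smooth curves lying between $\gamma^j$ and $\gamma^{j+1}$.

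\begin{theorem}[\cite{FMMR}]\label{thm:tall}
If $\gamma^{j+1}-\gamma^j>\pi$ everywhere for some $j$, then $\Gamma$ bounds no surface.
\end{theorem}

The second is a version, in any genus, of the obstruction for tilted curves in \cite[Proposition 5.6]{FMMR}.

\begin{proposition}\label{prop:tilt}
A skew pair $(-\gamma,\gamma)$ with $n=1$ bounds no surface.
\end{proposition}

\begin{proof}
Suppose that it bounds $\Sigma$. Let $Z$ be a Killing field which vanishes at the two extremal points of $\gamma$ and has $Z\gamma>0$ almost everywhere on $\sph^1$. On large circles $|z|=r$, the force of $u^\pm$ vanishes, and so does that of $v^\pm$. We subtract the two and let $r\to1$.

By \eqref{eq:end} we may replace $T$ by $T_0$, which is conformally invariant. The radial Euclidean component of $Z$ is $O(\lambda)$, the Euclidean gradients of $u^\pm$ and $v^\pm$ are $O(\lambda^{-1/4})$, and $\del_\theta(u^\pm-v^\pm)=O(\lambda^{1/2})$. So the limit is
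\[
\int_{\sph^1}(Z\gamma)\,\big(\del_r(u^+-v^+)-\del_r(u^--v^-)\big)\,d\theta=0 .
\]
By \eqref{eq:sign}, $\del_r(u^+-v^+)\equiv0$ on $\sph^1$. But the integral of this function is the vertical flux $\int_{\Sigma\cap\{t=0\}}|\nabla t|$, which is positive because $\Sigma$ is connected.
\end{proof}

\section{The manifold of minimal surfaces}\label{sec:manifold}

We adapt \cite[\S6]{FMMR}, using Sobolev spaces of the complete induced metric in order to allow corners.

Let $\Sigma\in\fM_g$ be bounded by $\Gamma$. Choose a transverse unit vector field $Y$ along $\Sigma$ which is vertical on the ends. For small $\phi$ write $\Sigma^\phi=\{\exp(\phi Y)\}$, and let $\cN(\phi)$ be the $L^2$ gradient of the area at $\phi$. Its linearization $J$ at $0$ is self-adjoint, and the quadratic form $Q$ of $J$ is the second variation of area. If $\phi$ is supported where the surface is the graph of a function $u$ with bounded gradient and $Y$ is vertical, then
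\begin{equation}\label{eq:pos}
Q(\phi)=\int_{\HH^2}\Big(\frac{|\nabla\phi|^2}W-\frac{\langle\nabla u,\nabla\phi\rangle^2}{W^3}\Big)\ge c\,\|\phi\|^2_{H^1},
\end{equation}
since the spectrum of $\HH^2$ is $[\frac14,\infty)$. So the essential spectrum of $J$ is positive. Hence $\Sigma$ has finite Morse index, and $J:H^3\to H^1$ is Fredholm of index $0$.

\begin{theorem}\label{thm:manifold}
The space $\fM_g$ is a smooth Banach manifold, and $\Pi$ is Fredholm of index $0$, with $\ker D\Pi\cong\ker J$. If $\Pi$ is proper, then its regular values are open and dense, and $\deg\Pi=\sum_{\Pi^{-1}(\Gamma)}(-1)^{\ind(\Sigma)}$ does not depend on the regular value $\Gamma$.
\end{theorem}

\begin{proof}
For $\dot\Gamma\in\fB$, let $e(\dot\Gamma)$ be a function on $\Sigma$, obtained with a fixed cutoff, for which $e(\dot\Gamma)Y=(\cP\dot\gamma^\pm)\del_t$ on the two ends. Its derivatives are $O(e^{-3\rho/4})$, hence square integrable, and on the ends $\cN(\phi)$ involves only derivatives of $\phi$. Since $H^2$ is an algebra and $H^1$ is a module over it,
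\[
\fB\times H^3\ni(\dot\Gamma,\phi)\longmapsto\cN(e(\dot\Gamma)+\phi)\in H^1
\]
is smooth near the origin. Its small zeros are embedded surfaces bounded by $\Gamma+\dot\Gamma$. These zero sets are the charts of $\fM_g$.

We check that the differential of this map is onto. If not, some nonzero $\psi\in\ker J$ is orthogonal to all $Je(\dot\Gamma)$. On each end, $\psi$ tends to zero and solves $\Div(M\nabla\psi)=0$, where $M-I$ and its derivatives are $O(e^{-3\rho/2})$. The barrier of Lemma \ref{lem:decay} gives $\psi=O(e^{-3\rho/4})$, and as in \eqref{eq:end}, $\psi$ is $\mathcal C^1$ up to $\sph^1$. By Green's formula, $\int\dot\gamma^\pm\del_r\psi\,d\theta=0$ on each end for all $\dot\gamma^\pm$, so $\del_r\psi=0$ on $\sph^1$. The extension of $\psi$ by zero across $\sph^1$ then solves an elliptic equation with Lipschitz coefficients. Unique continuation gives $\psi=0$, a contradiction. The first assertion follows.

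The second is the Sard--Smale theorem together with White's argument \cite{W1,W2}, which we recall. Join two regular values by a path transverse to $\Pi$. Its preimage is a compact one-manifold. Near any point of it, choose a finite dimensional space $V$ such that $Q$ is positive definite on $V^\perp$, and solve the equations orthogonal to $V$. The one-manifold becomes the regular zero set of a map $\RR\times V\to V$, and this orients it. Enlarging $V$ adds only positive directions, so the orientation does not depend on $V$ and is globally defined. At a nondegenerate solution, $\Pi$ preserves orientation exactly when the Morse index is even. So the two signed counts agree.
\end{proof}

\section{Compactness}\label{sec:compact}

\subsection{Diverging sequences}
We use White's compactness theorem \cite{W3}. It says that properly embedded minimal surfaces with locally bounded area and genus converge, after passing to a subsequence, to a smooth embedded minimal surface with multiplicities, and that the convergence is smooth along the components of multiplicity one.

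\begin{proposition}\label{prop:bubbles}
Let $\Sigma_m$ have genus $g$ and be bounded by $\Gamma_m$. Suppose that $\Gamma_m\to\Gamma$ in $\fB$, where $0<\delta<\pi$. After passing to a subsequence, there are $R>0$ and points $p_0^m=o,\ p_1^m,\dots,p_l^m$, with mutual distances tending to infinity, such that:
\begin{enumerate}[i)]
\item over the complement of the disks $B_R(p_i^m)$, $\Sigma_m$ consists of two graphs $u_m^\pm$ with $|\nabla u^\pm_m|\le\kappa_0$;
\item $\Sigma_m$ converges smoothly, with multiplicity one, to a possibly disconnected surface whose two ends have boundary values $\gamma^\pm$;
\item for $i\ge1$, $p_i^m$ tends to a point $x_i\in\sph^1$. After $p_i^m$ is moved to $o$, $\Sigma_m$ converges smoothly, with multiplicity one, to the catenoid with axis $\{o\}\times\RR$ and heights $\gamma^\pm(x_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the curvature estimate of Choi and Schoen \cite{CS}, if $\int|A|^2$ is small on a unit ball, then $|A|$ is bounded on the concentric ball of radius $1/2$. So the unit ball about any point where the slope of $\Sigma_m$ is at least $\kappa_0$ carries a definite amount of $\int(|A|^2+|\nabla t|^2)$. By Proposition \ref{prop:apriori}, such points lie over a bounded number of disks of bounded radius. Passing to a subsequence and merging the disks which stay at bounded distance, we obtain the $B_R(p_i^m)$. We may suppose that each disk with $i\ge1$ lies below one of these points.

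The complement of the disks is connected, and over it the vertical projection is a covering map. It has two sheets, as one sees near infinity, and they are ordered by height. This proves i).

Lemma \ref{lem:decay} now applies uniformly in $m$. Seen from $p_i^m$, the functions $u_m^\pm$ therefore converge to graphs with boundary values $\gamma^\pm$ if $i=0$, and $\gamma^\pm(x_i)$ if $i\ge1$. These two graphs are distinct. Every component of the limit in White's theorem is noncompact, so it contains one of them and has multiplicity one. This proves ii).

For $i\ge1$, a disconnected limit would be a pair of slices, by the maximum principle, whereas the limit has a point of slope at least $\kappa_0$. So it is connected, and it is a catenoid by \cite{NST}. We move $p_i^m$ to its axis and enlarge $R$.
\end{proof}

\subsection{The force on necks near infinity}
To each $x=e^{\ir\theta_0}\in\sph^1$ we attach a Killing field $Z_x$ and a positive harmonic function $H_x$.
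\begin{itemize}
\item If the gaps of the pairs in $\fC$ are monotone near $x$, let $Z_x=\pm\del_\theta$ and $H_x=1$.
\item If they have a local extremum at $x$, let $H_x=\cP(|\cdot-x|)$ and
\begin{equation}\label{eq:Zx}
Z_x=\pm\Big(\frac{r+r^{-1}}2\sin(\theta-\theta_0)\,\del_\theta-\frac{1-r^2}2\cos(\theta-\theta_0)\,\del_r\Big).
\end{equation}
\end{itemize}
The sign is chosen so that $Z_x\delta>0$ almost everywhere near $x$. Write $|Z|_e$ for the Euclidean norm. We have
\begin{equation}\label{eq:H}
|z-x|+|Z_x|_e\le CH_x,\qquad \lambda=o(H_x)\ \text{ as }z\to x .
\end{equation}
In the case of an extremum, the first estimate holds because $|z-x|$ is subharmonic. The second follows from Fatou's lemma, since $\int_{\sph^1}|\zeta-x|^{-1}|d\zeta|=\infty$. This is the point at which the corner is used. Since $Z_x\cP\gamma=\cP(Z_x\gamma)$, we get for $\Gamma\in\fC$
\begin{equation}\label{eq:ZP}
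|Z_x\cP\gamma^\pm|\le C\Lip(\Gamma)\,H_x,\qquad Z_x\cP\delta\ge c\,\inf|\delta'|\,H_x\ \text{ near }x,
\end{equation}
with universal constants $c$ and $C$.

\begin{lemma}\label{lem:escape}
Fix $K$, $R$, $l$, a number $c_0>0$, and a catenoid with heights $t^\pm$ and waist radius less than $R$. There are $R'>R+2$ and $\kappa>0$, depending only on these data, for which the following holds.

Let $\Gamma_m\to\Gamma$ in $\fC$, where $\inf|\delta'|\ge c_0\Lip(\Gamma)$. Let $u_m^\pm$ have boundary values $\gamma_m^\pm$ and satisfy the hypotheses of Lemma \ref{lem:decay} outside $\bigcup_{i=1}^lB_R(p_i^m)$. Assume that the disks $B_{R'}(p_i^m)$ are disjoint, that $p_i^m\to x\in\sph^1$ for $i$ in a nonempty set $I$, and that the other points stay away from $x$. Assume finally that for $i\in I$,
\[
\big\|u_m^\pm-\big(t^\pm\mp\xi(d_i)\big)\big\|_{\mathcal C^2}\le\kappa\qquad\text{on }\{R+1\le d_i\le R'\}.
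\]
Then the forces $F_i$ across $\del B_{R+2}(p_i^m)$ satisfy $\sum_{i\in I}F_i(Z_x)>0$ for all large $m$.
\end{lemma}

\begin{proof}
We drop the index $m$, write $Z=Z_x$ and $H=H_x$, and use $o(\cdot)$ for $m\to\infty$.

Let $\chi$ be a cutoff which vanishes on $[0,R+1]$ and equals $1$ on $[R+2,\infty)$. Inside each $B_{R+2}(p_i)$, replace $u^\pm$ by $t^\pm+\chi(d_i)(u^\pm-t^\pm)$. This gives functions $\hat u^\pm$ on all of $\HH^2$. Put $\sigma^\pm=\Delta\hat u^\pm$. By Lemma \ref{lem:decay} and \eqref{eq:mse},
\[
|\nabla\hat u^\pm|\le C\omega,\qquad|\sigma^\pm|\le C\sum_{i=0}^le^{-9d_i/4},\qquad\hat u^\pm=\cP\gamma^\pm-\cG\sigma^\pm .
\]
Set
\[
\mu=\sum_{i\in I}|p_i-x|,\qquad s=\sqrt\mu,\qquad\cH=\sum_{i\in I}H(p_i)\ge c\mu .
\]
Let $\psi$ equal $1$ for $|z-x|\le s$ and $0$ for $|z-x|\ge2s$, with Euclidean gradient at most $2/s$. For large $m$, $\psi=1$ on $B_{R'}(p_i)$ for all $i\in I$.

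We have $e^{-d_p(z)}\le2\lambda(z)\lambda(p)/|z-p|^2$. Hence $e^{-d_i}\le C\lambda$ on $\{|z-x|\ge s\}$ if $i\in I$, and on a fixed neighborhood $U$ of $x$ if $i\notin I$. Thus
\begin{equation}\label{eq:middle}
|\nabla\hat u^\pm|\le C\lambda^{3/4},\qquad|\sigma^\pm|\le C\lambda^{9/4}\qquad\text{on }U\cap\{|z-x|\ge s\}.
\end{equation}

\emph{Step 1: replacing $T$ by $T_0$.} On the support of $\psi$, $\cQ\hat u^\pm$ vanishes outside the disks $B_{R+2}(p_i)$, $i\in I$. By \eqref{eq:div},
\[
\sum_{i\in I}F_i(Z)=\sum_\pm\int\psi\,\Div(T(\hat u^\pm)Z)
=\sum_\pm\int\Big(\psi\,\sigma^\pm Z\hat u^\pm-(T-T_0)(\hat u^\pm)(Z,\nabla\psi)\Big).
\]
There is no boundary term, since $|T-T_0|\,|Z|=O(e^{-2\rho})$. By \eqref{eq:middle}, the last term contributes at most $Cs^2\sup_{\operatorname{supp}\psi}|Z|_e$. This is $O(s^3)$ at an extremum, and $O(s^2)$ otherwise, in which case $\cH\ge1$. In both cases it is $o(\cH)$.

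\emph{Step 2: the interactions.} Write
\[
\hat u^\pm=\cP\gamma^\pm-\cG(\psi\sigma^\pm)-q^\pm,\qquad q^\pm=\cG\big((1-\psi)\sigma^\pm\big).
\]
Since $G$ is symmetric and invariant under isometries, $\int\psi\sigma^\pm\,Z\cG(\psi\sigma^\pm)=0$.

By \eqref{eq:middle}, the Euclidean Laplacian of $q^\pm$ is uniformly bounded on $U$. Also $\int|\sigma^\pm|\le C$, and $q^\pm=0$ on $\sph^1$. So $q^\pm$ is uniformly bounded in $\mathcal C^{1,1/2}$ near $x$, up to the boundary. As $Z$ is tangent to $\sph^1$, \eqref{eq:H} gives
\[
|Zq^\pm|\le C\big(|Z|_e\lambda^{1/2}+\lambda\big)=o(H)\qquad\text{on }\operatorname{supp}\psi .
\]

\emph{Step 3: the main term.} Let $\sigma_*$ be the radial function $-\Delta(\chi\xi)$, cut off at distance $R'$. By \eqref{eq:xi}, its integral $M$ is at least $2\pi a$. On $B_{R'}(p_i)$, $i\in I$, we have $|\sigma^\pm\mp\sigma_*(d_i)|\le C\kappa$. On the rest of $\operatorname{supp}\psi$ we have $|\sigma^\pm|\le C\sum_{i\in I}e^{-9d_i/4}+O(\lambda^{9/4})$. The mean value property of $H$ therefore gives
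\[
\int\Big|\psi\sigma^\pm\mp\sum_{i\in I}\sigma_*(d_i)\Big|\,H\le C\big(\kappa e^{R'}+e^{-R'}\big)\cH+O(s^{9/4}).
\]
Here $s^{9/4}=o(\cH)$, and $C$ depends only on $K$, $R$, $l$ and the catenoid. In particular $\int\psi|\sigma^\pm|H=O(\cH)$, so $q^\pm$ contributes $o(\cH)$. The functions $Z\cP\gamma^\pm$ are harmonic as well. Using the mean value property again, and \eqref{eq:ZP}, we obtain
\begin{align*}
\sum_{i\in I}F_i(Z)&\ge M\sum_{i\in I}Z\cP\delta(p_i)-C\Lip(\Gamma)\big(\kappa e^{R'}+e^{-R'}\big)\cH-o(\cH)\\
&\ge\Lip(\Gamma)\Big(2\pi a\,c\,c_0-C\big(\kappa e^{R'}+e^{-R'}\big)\Big)\cH-o(\cH).
\end{align*}
Choose $R'$ large and then $\kappa$ small.
\end{proof}

\subsection{The properness of $\Pi$}

\begin{theorem}\label{thm:proper}
The map $\Pi:\fM_g\to\fC$ is proper.
\end{theorem}

\begin{proof}
Let $\Pi(\Sigma_m)\to\Gamma\in\fC$, and apply Proposition \ref{prop:bubbles}. Suppose that $l\ge1$. Put $x=x_1$ and $I=\{i\ge1:x_i=x\}$. The necks with $i\in I$ all converge to the catenoid with heights $\gamma^\pm(x)$. So Lemma \ref{lem:escape} applies, with $B_R(o)$ among the disks, and gives $\sum_IF_i(Z_x)>0$. But each $F_i$ vanishes, because $\Sigma_m$ is minimal.

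Hence $l=0$, and the limit $\Sigma$ is diffeomorphic to $\Sigma_m$, so $\Sigma\in\fM_g$. By Lemma \ref{lem:decay} and dominated convergence, $u_m^\pm-\cP\gamma_m^\pm\to u^\pm-\cP\gamma^\pm$ in $H^3$ on the ends. This is convergence in the chart at $\Sigma$.
\end{proof}

\section{Surfaces with prescribed necks}\label{sec:necks}

In this section there are $N$ continuous curves, with $|\gamma^j|\le K$ and $\gamma^{j+1}-\gamma^j\ge1/K$, and $v^j=v_{\gamma^j}$. For $i=1,\dots,k$, fix a level $j(i)\in\{1,\dots,N-1\}$ and heights $t_i^-<t_i^+<t_i^-+\pi$. Write $v_i^-=v^{j(i)}$ and $v_i^+=v^{j(i)+1}$.

Given $p=(p_1,\dots,p_k)$, let $C_i$ be the catenoid with heights $t_i^\pm$ and axis over $p_i$. Let $a_i$ and $\xi_i=\xi(d_i)$ be as in \eqref{eq:xi}. Fix $R$ so large that each $C_i$ consists of two graphs of slope less than $\kappa_0/2$ where $d_i\ge R-1$. We say that $p$ is {\bf $\tau$-admissible} if
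\begin{equation}\label{eq:adm}
e^{-\operatorname{dist}(p_i,p_{i'})}\le\tau\ \ (i\ne i'),\qquad|v_i^\pm-t_i^\pm|\le\tau\,e^{d_i/4}\ \text{ on }\HH^2 .
\end{equation}
The constants below depend only on $N$, $k$, $K$, $R$ and the heights.

Define
\[
U^j=v^j+\sum_{j(i)=j}\xi_i-\sum_{j(i)=j-1}\xi_i .
\]
The approximate solution $S_p$ is the union of the graphs of the $U^j$, modified as follows. Over $B_R(p_i)$, the sheets $j(i)$ and $j(i)+1$ are replaced by $C_i$, and over $\{R\le d_i\le R+1\}$ we interpolate with a fixed radial cutoff. We take $Y$ rotationally invariant on these pieces of catenoid and vertical elsewhere. The centers of the $k$ necks form a map $\bc=(\bc_1,\dots,\bc_k)$, and $\bc(S_p)=p$.

\begin{proposition}\label{prop:glue}
There are $\tau_0,\epsilon_0>0$ such that, if $p$ is $\tau$-admissible with $\tau\le\tau_0$, there is exactly one pair $\phi\in H^3(S_p)$, $F=(F_i)\in\bigoplus_iT^*_{p_i}\HH^2$ of norm at most $\epsilon_0$ for which $\Sigma_p=S_p^\phi$ satisfies
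\begin{equation}\label{eq:lagrange}
\bc(\Sigma_p)=p,\qquad d\operatorname{Area}=\sum_iF_i\circ d\bc_i\quad\text{at }\Sigma_p .
\end{equation}
Moreover $\|\phi\|_{H^3}+|F|\le C\tau$, the surface $\Sigma_p$ is embedded and has boundary values $\Gamma$, and $\Sigma_p$ and $F$ depend smoothly on $p$. If $F=0$, then $\Sigma_p$ is minimal, and its second variation is nondegenerate of index $k$ on $\ker d\bc$.
\end{proposition}

\begin{proof}
We first estimate $\cN(0)$. Near the necks, $S_p$ is within $O(\tau)$ of $C_i$. On the sheets, $\cQ-\Delta$ vanishes to third order, while $v^j$ and each $\pm\xi_i$ are solutions. By \eqref{eq:adm}, the derivatives of $v_i^\pm$ are $O(\tau e^{d_i/4})$, and $e^{-d_i-d_{i'}}\le\tau$ for $i\neq i'$. So $\cQ U^j$ and its derivatives are bounded by
\[
C\sum_i\tau e^{d_i/4}e^{-d_i}+C\sum_{i\ne i'}\sum_{i''}e^{-d_i-d_{i'}-d_{i''}}\le C\tau\sum_ie^{-3d_i/4}.
\]
Hence $\|\cN(0)\|_{H^1}\le C\tau$.

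Next let $Q$ be the Hessian of the area at $S_p$. Fix a large $R'$ and a partition $\chi_0^2+\dots+\chi_k^2=1$ with $|\nabla\chi_i|\le C/R'$. For $i\ge1$, we take $\chi_i$ equal to $1$ on the $i$th neck out to distance $R'$, and supported within distance $2R'$. Then
\[
Q(\phi)=\sum_iQ(\chi_i\phi)+O(1/R')\,\|\phi\|_{L^2}^2 .
\]
The term with $i=0$ is controlled by \eqref{eq:pos}. For small $\tau$, $Q$ is close to the form of $C_i$ on $\operatorname{supp}\chi_i$. So by \eqref{eq:coercive}, $Q\ge c\|\phi\|^2_{L^2}$ on a subspace of $\ker d\bc$ of codimension $k$. On the other hand, $Q\le-c\|\phi\|^2_{L^2}$ on the span of $k$ cutoffs of the eigenfunctions $\phi_0$, and this span lies in $\ker d\bc$. Thus the restriction of $Q$ to $\ker d\bc$ has index $k$ and no spectrum in $(-c,c)$. The same then holds at $S_p^\phi$ if $\|\phi\|_{H^3}$ is small.

By elliptic estimates, the linearization
\[
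(\phi,F)\longmapsto(J\phi-F\circ d\bc,\ d\bc(\phi))
\]
of \eqref{eq:lagrange} is therefore an isomorphism $H^3\oplus\RR^{2k}\to H^1\oplus\RR^{2k}$, with uniformly bounded inverse. The nonlinear terms have uniformly bounded second derivatives. The inverse function theorem gives existence, uniqueness and the estimate. By elliptic regularity, $\phi$ is $O(\tau)$ in every $\mathcal C^j$, and it tends to zero at infinity.

Outside large disks about the $p_i$, the sheets of $\Sigma_p$ are uniformly close to the $v^j$, which are at least $1/K$ apart. Over such a disk, $\Sigma_p$ is close to the union of $C_i$ and the remaining $v^j$, which lie a definite distance above $t_i^+$ or below $t_i^-$. So $\Sigma_p$ is embedded. Finally, for $q$ near $p$, $S_q$ is a small $H^3$ graph over $S_p$. By uniqueness, $\Sigma_q$ is the family obtained from the implicit function theorem at $\Sigma_p$, with $q$ as parameter, and this family is smooth.
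\end{proof}

The centers are equivariant, and the mean curvature of $\Sigma_p$ is supported near the waists. So applying \eqref{eq:lagrange} to a Killing field $Z$, cut off away from the $i$th waist, shows that \emph{$F_i(Z(p_i))$ is the force \eqref{eq:force} on the $i$th neck}.

\begin{lemma}\label{lem:forces}
Let $w_i=U^{j(i)+1}-U^{j(i)}+2\xi_i$, which is a smooth function near $p_i$. Then, uniformly as $\tau\to0$,
\[
F_i=2\pi a_i\,dw_i(p_i)+o(\tau).
\]
\end{lemma}

\begin{proof}
Use polar coordinates $(s,\theta)$ about $p_i$, and let $Z=\cos\theta\,\del_s-\coth s\,\sin\theta\,\del_\theta$. We compute the force on a circle of large fixed radius $s$. There the two sheets are $t_i^\pm\mp\xi_i+\psi^\pm$, where $\psi^\pm=O_s(\tau)$ in $\mathcal C^1$. For any $u$, with $u_*=u_\theta/\sinh s$,
\[
T(u)(Z,\del_s)=\cos\theta\,\Big(1-\frac{1+u_*^2}W\Big)-\cosh s\,\sin\theta\,\frac{u_*u_s}W .
\]
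On the catenoid, $u_s/W=\pm a_i/\sinh s$ and $W^{-2}=1-a_i^2/\sinh^2s$. Linearizing, and integrating by parts in $\theta$, we get
\[
F_i(Z)=a_i\int_0^{2\pi}\cos\theta\,\big(W^{-2}\del_s+\coth s\big)(\psi^+-\psi^-)\,d\theta+O_s(\tau^2).
\]

Up to a constant, $\psi^+-\psi^-$ is $w_i$ plus the values of $\pm\phi$ on the two sheets. By the trace inequality, $\phi$ contributes at most $Ce^{-s/2}\|\phi\|_{H^2}\le Ce^{-s/2}\tau$. Since $|\nabla w_i|\le Ce^s\tau$ on the circle, replacing $W^{-2}$ by $1$ costs $Ce^{-s}\tau$. By \eqref{eq:mse}, $\Delta w_i=O_s(\tau^3)$ on the disk. For a harmonic function $w$, the $\cos\theta$ mode is $2\,dw_{p_i}(Z)\tanh(s/2)\cos\theta$, and $(\del_s+\coth s)\tanh(s/2)=1$. Altogether,
\[
|F_i(Z)-2\pi a_i\,dw_i(Z)|\le Ce^{-s/2}\tau+O_s(\tau^2).
\]
The direction $\theta=0$ and the radius $s$ are arbitrary.
\end{proof}

\begin{lemma}\label{lem:index}
If $F(p)=0$, then $\Sigma_p$ is nondegenerate if and only if $DF(p)$ is invertible. In that case
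\[
(-1)^{\ind(\Sigma_p)}=(-1)^k\operatorname{sign}\det DF(p).
\]
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_{2k}$ be the derivatives of $\Sigma_q$ at $q=p$ in the coordinate directions $\del_b$. Differentiating \eqref{eq:lagrange} gives $d\bc(\psi_b)=\del_b$ and $Q(\psi_b,\cdot)=\del_bF\circ d\bc$. So $Q$ is the orthogonal sum of its restriction to $\ker d\bc$, which is nondegenerate of index $k$, and the form $DF(p)$.
\end{proof}

\section{The asymptotic Plateau problem}\label{sec:plateau}

\subsection{The degree}
By Theorems \ref{thm:manifold} and \ref{thm:proper}, $\deg\Pi$ is defined. To prove Theorem \ref{thm:degree}, it remains to compute it. Put $k=g+1$.

Let $\Gamma_0=(-\frac12,\frac12)$. The open segment from $\Gamma_0$ to any element of $\fC$ lies in $\fC$, and $\inf|\delta'|/\Lip(\Gamma)$ is constant along it. So there are regular values $\Gamma_m\to\Gamma_0$ for which this ratio is bounded below.

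We apply \S\ref{sec:necks} with $N=2$ and $t_i^\pm=\pm\frac12$, so that all the $a_i$ have the same value $a$. We first fix a small $\tau=e^{-L}$, and then take $\Gamma=\Gamma_m$ with $m$ large depending on $\tau$; in particular $\|\Gamma-\Gamma_0\|\le\tau^2$. Let $\ell(p)$ be the least distance between two points of $p$, with $\ell=\infty$ if $k=1$. Every $p$ with $\ell(p)\ge L$ is $\tau$-admissible, and $\Sigma_p$ does not depend on the ordering of the points.

\medskip\noindent\emph{Step 1: for large $m$, every $\Sigma\in\Pi^{-1}(\Gamma_m)$ is $\Sigma_p$ for some $p$ with $\ell(p)>L+1$ and $F(p)=0$.}

Otherwise, apply Proposition \ref{prop:bubbles} to a sequence of exceptions $\Sigma_m$. The limit in ii) is a pair of slices or a catenoid, by \cite{NST}. Each catenoid lowers the Euler characteristic by $2$, so there are $k$ catenoids in all. Let $p$ be the configuration of the centers of these necks of $\Sigma_m$. Then $\ell(p)\to\infty$ and $\Sigma_m=S_p^\phi$. The function $\phi$ tends to zero smoothly within any fixed distance of $o$ and of the $p_i$, and $|\nabla^j\phi|\le C\omega$ by Lemma \ref{lem:decay}. Hence $\|\phi\|_{H^3}\to0$, and $\Sigma_m=\Sigma_p$ by the uniqueness in Proposition \ref{prop:glue}. This is a contradiction.

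Conversely, each zero of $F$ gives an element of $\Pi^{-1}(\Gamma)$, and distinct unordered configurations give distinct surfaces. By Lemma \ref{lem:index},
\begin{equation}\label{eq:count}
\deg\Pi=(-1)^k\sum_{F(p)=0}\operatorname{sign}\det DF(p),
\end{equation}
where the sum is over unordered configurations.

\medskip\noindent\emph{Step 2: extension to all configurations of distinct points.}

Define
\[
F_i^0=2\pi a\,d\cP\delta(p_i)-4\pi a^2\sum_{j\ne i}d_{p_i}G(p_i,p_j).
\]
The first term is $O(\tau^2)$. By Lemma \ref{lem:forces} and \eqref{eq:xi}, $F-F^0=o(\tau)$ on $\{\ell\ge L\}$.

To bound $F^0$ from below, suppose that $p_1,p_2$ is a closest pair. Let $V_1=0$ and $V_i=\nabla d_{p_1}(p_i)$ for $i>1$. The pair $\{i,j\}$ contributes to $\sum_iF_i^0(V_i)$ the amount
\[
\frac{4\pi a^2}{\sinh\operatorname{dist}(p_i,p_j)}\Big(\langle\nabla d_{p_j}(p_i),V_i\rangle+\langle\nabla d_{p_i}(p_j),V_j\rangle\Big).
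\]
The bracket is nonnegative because $d_{p_1}$ is convex, and it equals $1$ for the pair $\{1,2\}$. So $\sum_i|F_i^0|\ge c\tau$ on $\{\ell\le L+1\}$.

Let $\widetilde F$ be a continuous convex combination of $F$ and $F^0$, with weights depending only on $\ell$, which equals $F^0$ for $\ell\le L$ and $F$ for $\ell\ge L+1$. For small $\tau$, it has the same zeros as $F$.

\medskip\noindent\emph{Step 3: behavior at infinity.}

Keep $\Gamma$ fixed, and consider a sequence of configurations whose points converge in the closed disk. Suppose that the set $I$ of indices for which $p_i\to x\in\sph^1$ is nonempty. We claim that eventually
\begin{equation}\label{eq:outward}
\sum_{i\in I}\widetilde F_i(Z_x)>0 .
\end{equation}
For $F$ this is Lemma \ref{lem:escape}. Indeed, the constants $R'$ and $\kappa$ there do not depend on $m$, so its hypotheses hold for $\Sigma_p$ once $\tau$ is small. For $F^0$, the interactions within $I$ cancel by the invariance of $G$, and those with the other points are $O(\sum_I\lambda(p_i))$. By \eqref{eq:H} and \eqref{eq:ZP}, the terms $Z_x\cP\delta(p_i)$ are positive and dominate these. This proves \eqref{eq:outward}.

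Choose a smooth function $b(\theta)$ which has simple zeros at the $2n$ extrema of $\delta$, and has the sign of $\delta'$ elsewhere. Let $\alpha$ be a continuous one-form on the disk which equals $b\,d\theta-b'\,dr$ near $\sph^1$. For every $x\in\sph^1$ we have $\alpha(Z_x)>0$ at interior points near $x$. This is clear where $b\ne0$, and follows from \eqref{eq:Zx} at the extrema.

We identify a covector $\alpha_1\,d\operatorname{Re}z+\alpha_2\,d\operatorname{Im}z$ with the complex number $\alpha_1-\ir\alpha_2$. Near $\sph^1$ we then have $\alpha=-(rb'+\ir b)/z$, which has winding number $n-1$. This identification reverses the orientation of each of the $k$ factors. So by \eqref{eq:count}, $\deg\Pi$ is the sum of the local degrees of the $\CC^k$-valued map $\widetilde F$.

\medskip\noindent\emph{Step 4: polynomials.}

Represent a configuration by $y(z)=\prod_i(z-p_i)$. The monic polynomials of degree $k$ with roots in the open disk form an open subset $\mathcal Y\subset\CC^k$. For $f=(f_1,\dots,f_k)$, put
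\[
\cR[f]=\sum_if_i\,\frac{y(z)}{z-p_i}.
\]
This is a polynomial of degree less than $k$, which we regard as a point of $\CC^k$. Where the roots are distinct, they are holomorphic coordinates on $\mathcal Y$, and $f\mapsto\cR[f]$ is a complex linear isomorphism. So there $\cR[\widetilde F]$ has the same zeros and local degrees as $\widetilde F$.

Near a multiple root, $\widetilde F_i=F_i^0=4\pi a^2\sum_{j\ne i}(p_i-p_j)^{-1}+\beta_i$, where the $\beta_i$ are continuous across collisions. Hence
\[
\cR[\widetilde F]=2\pi a^2y''+\cR[\beta],
\]
and $\cR[\widetilde F]$ extends continuously to $\mathcal Y$. Also $\cR[\alpha]$, defined by $f_i=\alpha(p_i)$, is continuous on $\mathcal Y$. By partial fractions, it vanishes exactly when $\alpha(p_i)=0$ for all $i$.

Consider the homotopy $(1-s)\cR[\widetilde F]+s\cR[\alpha]$, $0\le s\le1$. At a root of multiplicity $j\ge2$, $y''$ vanishes to order exactly $j-2$, while each $y/(z-p_i)$ vanishes to order at least $j-1$. So for $s<1$, a zero of the homotopy has distinct roots, and satisfies $(1-s)\widetilde F_i+s\alpha(p_i)=0$ for all $i$. By Step 3, the zeros of the homotopy lie in a compact subset of $\mathcal Y$. Therefore $\deg\Pi$ is the Brouwer degree of $\cR[\alpha]$.

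Finally, deform $\alpha$ to $z^{n-1}$ through continuous functions whose zeros stay in a compact set. This does not change the degree. If $n=1$, then $\cR[1]=y'$ has no zeros. If $n\ge2$, then $\cR[z^{n-1}]$ vanishes only at $y=z^k$. Its coefficients are homogeneous polynomials in $(p_1,\dots,p_k)$, of degrees $n-1,n,\dots,n+k-2$. The map $p\mapsto y$ has degree $k!$, so B\'ezout's theorem gives
\[
\deg\Pi=\frac{(n-1)n\cdots(n+k-2)}{k!}=\binom{n+g-1}{g+1}.
\]
This proves Theorem \ref{thm:degree}. \qed

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:mirror}]
Every skew pair belongs to some $\fC$. If $n\ge2$, the degree is nonzero for every $g$, and a proper map of nonzero degree is onto. This proves the theorem. The corollary follows from it and Proposition \ref{prop:tilt}.
\end{proof}

\subsection{Continuous curves}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
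The tuples for which one of the minima in \eqref{eq:pi} equals $\pi$ form a closed, nowhere dense set. In view of Theorem \ref{thm:tall} and Baire's theorem, it suffices to show that arbitrarily near any $\Gamma$ satisfying \eqref{eq:pi} there is an open set of tuples which bound a surface of genus $g$.

Let $k=g+N-1$. Choose levels $j(i)$, using every level at least once. Choose distinct points $x_i\in\sph^1$ at which $\gamma^{j(i)+1}-\gamma^{j(i)}<\pi$. After a small perturbation, we may assume that all the curves are constant near each $x_i$. Let $t_i^-$ and $t_i^+$ be the values there of $\gamma^{j(i)}$ and $\gamma^{j(i)+1}$.

Let $b$ be a continuous function on $\sph^1$ which vanishes near $-1$ and is uniformly close to $\operatorname{Re}z^2-1$. Then $d\cP b$ has no zeros on $\del B_1(o)$, and has degree $-1$ in $B_1(o)$. For small $\epsilon>0$, put $\Lambda=1/\epsilon$. Let $M_i$ be the orientation preserving isometry with $M_i(\pm1)=\pm x_i$ which moves $o$ a distance $\Lambda$ toward $x_i$. Add $\epsilon\,b\circ M_i^{-1}$ to $\gamma^{j(i)+1}$ for each $i$. The resulting tuple $\Gamma_\epsilon$ tends to $\Gamma$ uniformly as $\epsilon\to0$.

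For $\Gamma_\epsilon$, the functions $v_i^-\circ M_i$ and $v_i^+\circ M_i$ have boundary values $t_i^-$ and $t_i^++\epsilon b$, except on a small arc about $-1$. That arc is cut off by a geodesic at distance $\Lambda-O(1)$ from $o$. Let $s$ be the signed distance to this geodesic, positive on the side of $o$. The function $\log\coth(s/2)$ solves \eqref{eq:mse} on $\{s>0\}$. Using it as a barrier,
\begin{equation}\label{eq:far}
|v_i^\pm\circ M_i-t_i^\pm|\le C\epsilon+Ce^{-s/4}\le C\epsilon+Ce^{-\Lambda/4}e^{\rho/4}.
\end{equation}
So every configuration in $D=\prod_iM_i(\overline{B_1(o)})$ is $C\epsilon$-admissible.

We claim that $V^\pm=(v_i^\pm\circ M_i-t_i^\pm)/\epsilon$ converge locally smoothly, to $\cP b$ and $0$ respectively. By \eqref{eq:far}, they are uniformly bounded on $\{s\ge\Lambda/2\}$. On a slightly smaller half-plane they solve linear equations whose coefficients differ from those of $\Delta$ by $O(\epsilon^2)$. If $s'$ is the distance to any geodesic, then $e^{-s'/2}$ is a supersolution of these equations where $s'\ge1$. These barriers give equicontinuity at each point of $\sph^1\setminus\{-1\}$. So any limit of $V^+$, or of $V^-$, is a bounded harmonic function with boundary values $b$, or $0$, away from one point. This proves the claim.

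The distances between the $p_i$ are at least $2\Lambda-O(1)$. So Lemma \ref{lem:forces} gives
\[
F_i=2\pi a_i\,\epsilon\;d(\cP b\circ M_i^{-1})(p_i)+o(\epsilon)\qquad\text{uniformly on }D .
\]
The same holds for every tuple within $\epsilon^2$ of $\Gamma_\epsilon$, since the $v^j$ then change by at most $\epsilon^2$. For small $\epsilon$, the map $F$ therefore has degree $(-1)^k$ on $D$, and so vanishes at some $p$. The surface $\Sigma_p$ is minimal and embedded. It is connected because every level carries a neck. Its Euler characteristic is $N-2k$, so its genus is $g$.
\end{proof}

\end{document}
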